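\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate]{label={\normalfont(\roman*)},wide}
\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\NN}{\mathbb N}\newcommand{\ZZ}{\mathbb Z}\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}\newcommand{\CC}{\mathbb C}\newcommand{\Ad}{\mathbb A}
\newcommand{\cO}{\mathcal O}\newcommand{\cU}{\mathcal U}\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}\newcommand{\cX}{\mathcal X}\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\rk}{rk}\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}\DeclareMathOperator{\Log}{Log}

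\begin{document}

\title[Classification of multiplicative generalised polynomials]{A complete classification of multiplicative generalised polynomial sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all multiplicative sequences that are generalised polynomials, including those that vanish almost everywhere. We also show that, up to density zero, a multiplicative sequence can agree with a generalised polynomial only where both equal one of finitely many monomials, and we characterise the generalised polynomial sets of $S$-units.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
A real sequence is a \emph{generalised polynomial} if it can be obtained from polynomials by finitely many additions, multiplications and applications of $\lfloor\cdot\rfloor$. We use the same name for a complex sequence whose real and imaginary parts have this form, and for a subset of $\NN$ whose indicator function does. The theorem of Bergelson and Leibman \cite{BL} describes the distribution of such sequences, but says little about sets of density zero. There the picture is delicate. The Fibonacci numbers form a generalised polynomial set, as does any sequence with $\liminf \log n_{i+1}/\log n_i>1$ \cite{BK}, while the powers of $2$ do not \cite{K22}. See \cite{AK} for a survey.

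We call $f\colon\NN\to\CC$ \emph{multiplicative} if $f(1)=1$ and $f(mn)=f(m)f(n)$ for coprime $m,n$. Our starting point is the following result.

\begin{theorem}[Konieczny {\cite[Thm.\ A]{K24}}]\label{thm:K}
A multiplicative generalised polynomial either vanishes almost everywhere or equals $\chi(n)n^d$, with $\chi$ periodic and multiplicative and $d\in\NN_0$.
\end{theorem}

Konieczny used it to settle the completely multiplicative case. He left open the problem of classifying the multiplicative generalised polynomials that vanish almost everywhere.

\subsection{New results}
We solve this problem, determining both the possible supports and the possible values. Two definitions are needed. The first is a metric relative of lacunarity of finite order \cite{SS} and of the splitting number of a tree \cite{Bat}.

\begin{definition}
Let $K\ge2$. In a metric space, a \emph{$K$-Cantor set of depth $0$} is a singleton. A $K$-Cantor set of depth $r+1$ is a union of two $K$-Cantor sets $C_0,C_1$ of depth $r$, its \emph{halves}, with
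\[\dist(C_0,C_1)>K\max(\diam C_0,\diam C_1).\]
Let $\rk_K E\in\NN_0\cup\{\infty\}$ be the least $r$ such that $E$ contains no $K$-Cantor set of depth $r$. The \emph{rank} of $E$ is $\rk E=\rk_2E$.
\end{definition}

\begin{definition}\label{def:tri}
Given \emph{weights} $k_1,\dots,k_D\in\NN_0$, put $\Delta_t=\operatorname{diag}(t^{k_1},\dots,t^{k_D})$. Let $G$ be the group of real $D\times D$ matrices with unit diagonal whose off-diagonal $(i,j)$ entry vanishes unless $k_i<k_j$. Let $\Gamma$ be the subgroup of integer matrices. A sequence $(c_a)_{a\ge0}$ is \emph{$p$-triangular} if, for some choice of weights,
\[c_a=\ell\big((\Delta_pU_1)(\Delta_pU_2)\cdots(\Delta_pU_a)v_a\big),\]
where $\ell$ is a complex linear form and $U_a\in\Gamma$, $v_a\in\ZZ^D$ are bounded sequences.
\end{definition}

For multiplicative $f$ and a prime $p$, put $A_p=\{a\in\NN_0: f(p^a)\ne0\}$. We say that $f$ is \emph{thin} if every $A_p$ has finite rank and $A_p=\{0\}$ for all but finitely many $p$.

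\begin{alphatheorem}\label{thm:A}
A multiplicative sequence $f\colon\NN\to\CC$ is a generalised polynomial if and only if one of the following holds.
\begin{enumerate}
\item $f(n)=\chi(n)n^d$, where $d\in\NN_0$ and $\chi$ is periodic.
\item $f$ is thin and $f(n)=\chi(n)n^d$, where $d\in\NN_0$ and $\chi$ takes finitely many values.
\item $f$ is thin, $A_p$ is infinite for exactly one prime $p$, and $(f(p^a))_{a\ge0}$ is $p$-triangular.
\end{enumerate}
\end{alphatheorem}

\begin{example}
The set $A=\{2^i-2^j: i\ge j\ge0\}$ has finite rank (see Section \ref{ssec:rank}). Thus the indicator function of $E=\{2^a3^b:a,b\in A\}$ is a generalised polynomial. The multiplicative sequence supported on $E$ with $f(2^a3^b)=3^b$ is not, although its restrictions to the powers of $2$ and to the powers of $3$ both are. So the problem cannot be solved one prime at a time.
\end{example}

\begin{example}
Take weights $(0,1)$, and let the off-diagonal entry of $U_a$ be the $a$-th base-$p$ digit of $\alpha\in[0,1)$. We find that $1+\lfloor\alpha p^a\rfloor$ is $p$-triangular, and it remains so after multiplication by any $1_A(a)$. Hence (iii) is not contained in (ii).
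\end{example}

The density statement in Theorem \ref{thm:K} can now be made sharp.

\begin{corollary}
A multiplicative generalised polynomial that is not of type \textup{(i)} has $O((\log\log N)^C)$ non-zero terms up to $N$, for some $C$. No single $C$ works for all such sequences.
\end{corollary}
\begin{proof}
The sequence is thin, so we can apply Lemma \ref{lem:rank}(v) to each $A_p\cap[0,\log_2N]$. For the last claim, use (ii) with $A_p=\{0,1,2,4,8,\dots\}$ for more than $C$ primes.
\end{proof}

We also strengthen Theorem \ref{thm:K} in a second direction, by asking only that $f$ agree with a generalised polynomial on part of $\NN$.

\begin{alphatheorem}\label{thm:B}
For every generalised polynomial $g$ there are finitely many monomials $c_in^{d_i}$, with $c_i\in\CC$ and $d_i\in\NN_0$, such that for every multiplicative $f$ the set
\[\{n\in\NN: f(n)=g(n)\text{ and }f(n)\ne c_in^{d_i}\text{ for all }i\}\]
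has density zero. If $f=g$ almost everywhere, then $f$ either vanishes almost everywhere or is of type \textup{(i)}.
\end{alphatheorem}

The existence half of Theorem \ref{thm:A} rests on the next result, in which $A$ need not be a product set. By Lemma \ref{lem:rank}(i), any norm on $\RR^S$ may be used.

\begin{alphatheorem}\label{thm:C}
Let $S$ be a finite non-empty set of primes and $A\subset\NN_0^S$. Then $\{\prod_{p\in S}p^{a_p}:a\in A\}$ is a generalised polynomial set if and only if $A$ has finite rank.
\end{alphatheorem}

Theorem \ref{thm:B} is proved in Section \ref{sec:equi}, using a theorem of Frantzikinakis and Host \cite{FH}. The remaining arguments need no equidistribution on nilmanifolds. Section \ref{sec:AP} shows that deep multiplicative Cantor sets force long arithmetic progressions. Section \ref{sec:units} proves Theorem \ref{thm:C}, and Section \ref{sec:main} proves Theorem \ref{thm:A}.

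\subsection{Open problems}
Our bound for the rank in terms of the defining formula is probably far from optimal, and it would be interesting to know the true dependence. One may also ask for an analogue of Theorem \ref{thm:A} in rings of integers of number fields.

\subsection{Notation}
We write $\NN=\{1,2,\dots\}$ and $\NN_0=\NN\cup\{0\}$. ``Almost everywhere'' means outside a set of asymptotic density zero. The height of a reduced fraction is $H(a/b)=\max(|a|,|b|)$, and $h=\log_2H$. The \emph{height metric} on the positive rationals is $h(x/y)$. The symbols $O$ and $\ll$ have their usual meaning.

\section{Background}

\subsection{Generalised polynomials}\label{ssec:model}
If $g$ is a real generalised polynomial, then $\lfloor1-\{g\}\rfloor\lfloor1-\{\sqrt2g\}\rfloor$ is the indicator function of its zero set (cf.\ \cite{BK}). Hence any Boolean combination of polynomial equations in generalised polynomials defines a generalised polynomial set.

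We will use a linear model for a generalised polynomial $g\colon\NN\to\CC$. It is an elementary variant of the matrix representations in \cite{BL} and of the generalised $\times k$ maps in \cite{K22}. Listing the integer parts in a formula for $g$, we write
\[g(n)=F(n,m(n)),\qquad m_i(n)=\lfloor P_i(n,m_1(n),\dots,m_{i-1}(n))\rfloor\quad(1\le i\le s),\]
with real polynomials $P_i$ and a complex polynomial $F$. Put $\e_i(t,y)=y_i-P_i(t,y_1,\dots,y_{i-1})$. Then $m(n)$ is the only $m\in\ZZ^s$ with $\e_i(n,m)\in(-1,0]$ for all $i$.

Assign positive integer degrees to the variables so that $\deg y_i\ge\deg P_i$. Let $t^{k_i}y^{\mu_i}$, $1\le i\le D$, be all monomials up to some degree, so large that their span contains $F$ and every $\e_i$. We take the $k_i$ as weights in Definition \ref{def:tri}. The substitution $y\mapsto\e(t,y)$ is a ring automorphism which fixes $t$ and does not raise degrees. Hence
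\[t^{k_i}\e(t,y)^{\mu_i}=\sum_{j:\,k_j\ge k_i}\widetilde B_{ij}\,t^{k_j}y^{\mu_j}\]
for an invertible matrix $\widetilde B$. Keeping only its entries with $k_i=k_j$ gives an invertible matrix $\overline B$ that commutes with all $\Delta_t$. Put $B=\overline B{}^{-1}\widetilde B\in G$.

For $U\in G$ and $t>0$ write $U^{(t)}=\Delta_t^{-1}U\Delta_t$. This matrix has entries $U_{ij}t^{k_j-k_i}$, so $U^{(t)}\in\Gamma$ if $U\in\Gamma$ and $t\in\NN$. For $n\in\NN$ and $m\in\ZZ^s$ define
\[Z(m)=(m^{\mu_i})_i,\qquad Y(n,m)=\Delta_nZ(m),\qquad X(n,m)=\Delta_n^{-1}BY(n,m).\]
We write $Y(n)$ and $X(n)$ when $m=m(n)$. Then $g(n)$ is a linear form in $Y(n)$, and
\begin{equation}\label{eq:X}
X(n,m)=\overline B{}^{-1}\big(\e(n,m)^{\mu_i}\big)_i .
\end{equation}
In particular, $X(n)$ is bounded.

By integer column operations, choose $\gamma_n\in\Gamma$, with $\gamma_1=I$, such that $R_n=B^{(n)}\gamma_n$ is bounded. Then $R_n^{-1}$ is bounded too. Put
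\begin{equation}\label{eq:b}
b_n=\Delta_n\gamma_n=B^{-1}\Delta_nR_n .
\end{equation}
The two expressions for $b_n$ show that, for $n,t\in\NN$,
\begin{equation}\label{eq:v}
b_n^{-1}Y(nt)\in\Delta_t\ZZ^D,\qquad b_n^{-1}Y(nt)=R_n^{-1}\Delta_tX(nt)=O_t(1).
\end{equation}

We give the $i$-th basis vector of $\RR^D$ weight $k_i$, and add weights in exterior products. An element of $G$ changes a vector of pure weight only by terms of lower weight. Thus \emph{$G$ preserves the non-zero component of highest weight} of every non-zero vector in every exterior power.

\subsection{Rank}\label{ssec:rank}

\begin{lemma}\label{lem:rank}
Equip $\ZZ^s$ with a metric induced by a norm.
\begin{enumerate}
\item In any metric space, finiteness of $\rk_KE$ does not depend on $K$ and is preserved by bi-Lipschitz maps.
\item In any metric space, $\rk_K(E_1\cup\dots\cup E_m)\le\sum_i\rk_KE_i$.
\item If $A_1,\dots,A_s\subset\ZZ$ have finite rank, then so does $A_1\times\dots\times A_s$.
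\item If $E\subset\ZZ^s$ has rank $r+1$, then there is $c\in E$ such that $\rk E'\le r$ for all $E'\subset E$ with $\dist(c,E')>3\diam E'$.
\item If $E\subset\ZZ^s$ has rank at most $r+1$ and diameter at most $R\ge2$, then $\#E\ll(\log R)^r$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Passing to a half of a Cantor set at least halves the diameter. Descending $m-1$ further times inside each half and using induction, we see that a $2$-Cantor set of depth $mr$ contains a $2^m$-Cantor set of depth $r$. Moreover, a given bi-Lipschitz map sends $K$-Cantor sets to $2$-Cantor sets if $K$ is large.

(ii) For a $K$-Cantor set $C\subset\bigcup E_i$ of depth $r$, put $\rho(C)=(\rk_K(C\cap E_i))_i$. We show by induction that the entries sum to at least $r+1$. This is clear for $r=0$. In general $\rho(C)$ dominates $\rho(C_0)$ and $\rho(C_1)$, which suffices if these two vectors differ. If they are equal, each non-zero entry increases, since a Cantor subset of $C_0$ and one of $C_1$ of equal depth together form a Cantor set.

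(iii) Use the maximum norm. For a $4$-Cantor set $C$, let $\rho(C)$ list the ranks of its coordinate projections. In some coordinate, the projections of $C_0$ and $C_1$ are more than $2\max_i\diam C_i$ apart. So the induction in (ii) applies again.

(iv) Choose a $2$-Cantor set $C^*\subset E$ of depth $r$ and least diameter, and let $c\in C^*$. If $C\subset E'$ had depth $r$, then $\diam C^*\le\diam C$ and $\dist(C,C^*)>2\diam C$. Then $C\cup C^*$ would have depth $r+1$.

(v) Sets of rank at most $1$ have at most one point. If $\rk E=r+1$, take $c$ from (iv). Each of the $O(\log R)$ dyadic annuli about $c$ that meet $E$ splits into $O(1)$ pieces to which (iv) applies. Now use induction.
\end{proof}

If a Cantor set in $\NN$ has largest element $x$, then the half containing $x$ lies in $(x/2,x]$. By (ii), $\rk A\le1+2\sup_i\rk(A\cap[2^{i-1},2^i))$ for $A\subset\NN$. This shows first that $\{2^i\}$, and then that $\{2^i-2^j:i\ge j\}$, has finite rank.

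\section{Equidistribution}\label{sec:equi}

In this section we prove Theorem \ref{thm:B}. Nilmanifolds are quotients of connected, simply connected nilpotent Lie groups, and $\mu$ denotes Haar measure. An orbit is \emph{totally equidistributed} if it is equidistributed along every infinite arithmetic progression. As in \cite[\S4]{K24}, we use the following consequence of \cite[Thm.\ A]{BL}.

\begin{theorem}[Bergelson--Leibman]\label{thm:BL}
Let $g$ be a generalised polynomial. There is $Q\in\NN$ such that for each residue $r$ modulo $Q$ there are a nilmanifold $\cX$, a totally equidistributed polynomial orbit $(x_n)$ in $\cX$, and finitely many disjoint non-empty open semialgebraic \emph{pieces} $U\subset\cX$ of total measure $1$, with
\[g(n)=\sum_{i}F_{U,i}(x_n)n^i\qquad(n\equiv r\bmod Q,\ x_n\in U).\]
The sum is finite, and each $F_{U,i}$ is a polynomial in Mal'cev coordinates.
\end{theorem}

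To obtain this form, write $g=\sum g_i(n)n^i$ with bounded generalised polynomials $g_i$, and apply \cite{BL} to the tuple $(g_i)$. Passing to connected components represents $(g_i(Qm+r))_i$ by an equidistributed polynomial orbit in $m$. The substitution $m=(n-r)/Q$ gives $(x_n)$, which is totally equidistributed by Leibman's criterion \cite{Lei}.

\begin{theorem}[Frantzikinakis--Host {\cite[Thm.\ 2.2]{FH}}]\label{thm:FH}
Let $(x_n)$ be a totally equidistributed polynomial orbit in a nilmanifold, and let $\Phi$ be continuous with $\int\Phi\,d\mu=0$. Then $\frac1N\sum_{n\le N}u(n)\Phi(x_n)\to0$, uniformly over multiplicative $u$ with $|u|\le1$.
\end{theorem}

\begin{lemma}\label{lem:indep}
Fix $r$ in Theorem \ref{thm:BL}. Let $u$ be any multiplicative sequence, $c\in\CC^\times$ and $k\in\NN$. Let $z(n)$ be either $u(n)$ or $n^k\Log(u(n)/c)$, with $z(n)=0$ if $u(n)=0$.
\begin{enumerate}
\item For $\phi\in C_c^\infty(\CC^\times)$ and Jordan measurable $V\subset\cX$,
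\[\frac1N\sum_{n\le N,\ n\equiv r\bmod Q}\phi(z(n))\big(1_V(x_n)-\mu(V)\big)\to0 .\]
\item Let $F$ be a non-constant polynomial on a piece $U$. Let $E$ be a set of $n\equiv r\bmod Q$ with $x_n\in U$, along which $z(n)-F(x_n)\to0$. Then $E$ has density zero.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By approximation, Theorem \ref{thm:FH} holds for $\Phi=1_V-\mu(V)$. At an arbitrarily small cost we may insert a factor $\psi(n/N)$ with $\psi\in C_c^\infty(\RR_{>0})$. For large $N$ and $u(n)\neq0$ we have $\phi(z(n))\psi(n/N)=\Psi_N(u(n),n/N)$, where $\Psi_N\in C_c^\infty(\CC^\times\times\RR_{>0})$. In the first case $\Psi_N$ does not depend on $N$. In the second, $\Psi_N(ce^w,y)=\phi(y^kN^kw)\psi(y)$ for $|\operatorname{Im}w|\le\pi$, which is a fixed test function contracted in $w$. In both cases the Fourier transform of $\Psi_N$ on the group $\CC^\times\times\RR_{>0}$ has $L^1$ norm $O(1)$.

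A character of this group, evaluated at $(u(n),n)$ and set to $0$ where $u(n)=0$, is a multiplicative sequence of modulus at most $1$. The indicator function of a residue class is a finite linear combination of such sequences. The claim follows by Fourier inversion and the uniformity in Theorem \ref{thm:FH}.

(ii) The level sets of $F$ are null, so $\nu(\delta)=\sup_{z\in\CC}\mu\{x\in U:|F(x)-z|\le2\delta\}$ tends to $0$ with $\delta$. Choose finitely many non-negative $\phi_i\in C_c^\infty(\CC^\times)$, supported within $\delta$ of points $z_i$, such that $\sum\phi_i\le1$, with equality for $\delta\le|z|\le\sup|F|+1$. Put $V_i=\{x\in U:|F(x)-z_i|\le2\delta\}$. For large $n\in E$, either $|F(x_n)|\le2\delta$ or $\sum_i\phi_i(z(n))1_{V_i}(x_n)=1$. By (i), the upper density of $E$ is at most $2\nu(\delta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Fix $r$ and a piece $U$, and suppose that
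\[E=\{n\equiv r\bmod Q: x_n\in U,\ f(n)=g(n)\}\]
has positive upper density. For the first assertion it suffices to show that $\sum_iF_{U,i}(x)t^i$ is a monomial $ct^d$, possibly zero.

Assume it is non-zero, let $d$ be its degree in $t$, and put $u(n)=f(n)/n^d$. Along $E$ we have $u(n)-F_{U,d}(x_n)\to0$. By Lemma \ref{lem:indep}(ii), $F_{U,d}$ is a constant $c\ne0$. Suppose there is a further non-zero coefficient, and let $F_{U,d-k}$ be the highest one. Then $n^k\Log(u(n)/c)-F_{U,d-k}(x_n)/c\to0$ along $E$, so $F_{U,d-k}$ is a constant $c'\neq0$. Thus
\begin{equation}\label{eq:u}
u(n)=c+(c'+o(1))n^{-k}\qquad(n\in E).
\end{equation}

As in the method of Daboussi and K\'atai, we find primes $p\ne q$ and infinitely many $m$ coprime to $pq$ with $pm,qm\in E$. Indeed, suppose there are none. Then for each finite set $\mathcal P$ of primes there are at most $N+O(1)$ pairs $(p,n)$ with $p\in\mathcal P$, $p\,\|\,n$ and $n\in E\cap[1,N]$. Given $R$, we can choose $\mathcal P$ so that all $n$ outside a set of density at most $1/R$ are exactly divisible by at least $R$ primes of $\mathcal P$. So $E$ has upper density at most $2/R$ for every $R$, which is false.

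For these $m$ we have $u(p)/u(q)=u(pm)/u(qm)\to1$, and hence $u(pm)=u(qm)$. This contradicts \eqref{eq:u} and proves the first assertion.

Now suppose $f=g$ almost everywhere. Then every piece carries a monomial. Suppose two pieces for the same $r$ carry different monomials, one of them $cn^d$ with $c\ne0$. Take $\phi$ with $\phi(c)=1$ and small support. Then $\phi(f(n)/n^d)$ is almost always $1$ on one piece and almost always $0$ on the other, contrary to Lemma \ref{lem:indep}(i). Hence $f(n)=c_rn^{d_r}$ for almost all $n\equiv r\bmod Q$.

We finish as in \cite{K24}. If some $c_r\ne0$, put $d=d_r$ and pick $n_1\equiv r\bmod Q$ with $f(n_1)=c_rn_1^d$. Let $n\equiv r'\bmod Q$ be arbitrary. For almost all $m\equiv1\bmod Qnn_1$ we have $f(m)=f(n_1m)/f(n_1)=m^d$ and $f(n)m^d=c_{r'}(nm)^{d_{r'}}$. This forces $f(n)=c_{r'}n^d$, so $f$ is of type (i).
\end{proof}

\section{Arithmetic progressions}\label{sec:AP}

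Fix a generalised polynomial $g$ and its model from Section \ref{ssec:model}. Implied constants may depend on the model. We need a classical fact about small fractional parts (see \cite{Sch}, or \cite{May} for a much stronger form).

\begin{theorem}\label{thm:frac}
For all $\alpha_1,\dots,\alpha_d\in\RR$ and $M\ge2$ there is an integer $1\le u\le M^{O_d(1)}$ such that each $\alpha_ku^k$ is within $1/M$ of an integer.
\end{theorem}

\begin{lemma}\label{lem:rec}
Let $n,n_0\in\NN$ and $M\ge2$. There is an integer $1\le a\le M^{O(1)}$ such that for each $n'=n+jan_0$, $0\le j\le M$, some $m'\in\ZZ^s$ satisfies $X(n',m')=X(n)+O(1/M)$.
\end{lemma}
\begin{proof}
We prove the following by induction on $i\le s$. For every $M\geq2$ there are $a\le M^{O(1)}$ and $q_1,\dots,q_i\in\ZZ[z]$ of bounded degree, with $q_l(0)=m_l(n)$, such that the non-constant coefficients of
\[\e_l(n+an_0z,q_1(z),\dots,q_l(z))\qquad(l\le i)\]
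have modulus at most $1/M$. For $i=0$ take $a=1$.

For the step, apply the hypothesis with $M^C$ in place of $M$, and write $P_{i+1}(n+an_0z,q_1(z),\dots,q_i(z))=\sum\alpha_kz^k$. Take $u$ from Theorem \ref{thm:frac}, with parameter $M$, and replace $z$ by $uz$ and $a$ by $au$. For $k\ge1$, let the $k$-th coefficient of $q_{i+1}$ be an integer nearest to $\alpha_ku^k$. The earlier coefficients grow by a factor $M^{O(1)}$ with exponent independent of $C$, so a large constant $C$ suffices.

Finally, apply the case $i=s$ with a suitable power of $M$, put $m'=(q_l(j))_l$, and use \eqref{eq:X}.
\end{proof}

The exterior product argument below is modelled on the gap principle used in quantitative forms of the subspace theorem.

\begin{proposition}\label{prop:AP}
Let $E=\{n:g(n)\ne0\}$. There are integers $r,\kappa\ge2$ with the following property. Let $C\subset E$ be a $K$-Cantor set of depth $r$ in the height metric. Then there are $n^*<n$ in $C$ and a number $L$, the height of a ratio of two distinct elements of $C$, such that
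\[L^K<T:=H(n/n^*).\]
Moreover, for every integer $M$ with $L^\kappa\le M\le T^{1/\kappa}$ there is $1\le a\le M^\kappa$ with
\[n+jan_0\in E\quad(0\le j\le M),\qquad\text{where }n_0=\gcd(n,n^*).\]
\end{proposition}
\begin{proof}
Let $\cL$ be the set of real linear forms that take $Y(n,m)$ to $\operatorname{Re}F$, $\operatorname{Im}F$, $\e_i$ and $\e_i+1$, evaluated at $(n,m)$. Suppose that $n\in E$ and that each $\ell\in\cL$ has the same sign (positive, negative or zero) at $Y(n',m')$ as at $Y(n)$. Then $m'=m(n')$ and $n'\in E$. So it is enough to preserve these signs.

\emph{Step 1: choice of $n$ and $n^*$.} Put $r_0=1$, $r_{i+1}=r_i\#\cL+1$ and $r=r_D$. By the span of a subset of $C$ we mean the $\QQ$-span of the corresponding vectors $Y(u)$, which are non-zero. Start with $C$. Whenever the current set, of depth $r_{i+1}$, has a $K$-Cantor subset of depth $r_i$ with smaller span, pass to that subset. This cannot happen $D$ times. We therefore reach a set $C_0\cup C_1$ of depth $r_{i+1}$ and span $W$, all of whose $K$-Cantor subsets of depth $r_i$ also have span $W$.

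Call $n\in C_0$ \emph{good for $\ell$} if the $u\in C_0$ with $|\ell(Y(u))|\le|\ell(Y(n))|$ have span $W$. Every $K$-Cantor subset of depth $r_i$ contains a good point, namely one maximising $|\ell(Y(\cdot))|$. So the points that are not good for $\ell$ form a set with $\rk_K\le r_i$. Since $\rk_KC_0>r_i\#\cL$, Lemma \ref{lem:rank}(ii) gives a point of $C_0$ that is good for all $\ell\in\cL$. The same holds in $C_1$.

Call these two points $n^*<n$. Let $L\ge2$ be the largest height of a ratio of two elements in the same half. Then $L^K<T=n/n_0$.

\emph{Step 2: the height of $W$.} Let $e=\dim W$. Let $\omega=\sum_{k\le w}\omega_k$ span $\bigwedge^eW$, where $\omega_k$ has weight $k$ and $\omega_w$ is a primitive integer vector. Put
\[\omega(t)=t^w\Delta_t^{-1}\omega=\sum_{k\le w}t^{w-k}\omega_k .\]
Let $Y(u_1),\dots,Y(u_e)$ be any basis of $W$ with all $u_l$ in the half containing $n$. Then
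\[\Omega:=\Delta_n^{-1}\big(Y(u_1)\wedge\dots\wedge Y(u_e)\big)=\lambda\omega(n),\qquad\lambda\in\QQ^\times.\]
Since $\Delta_n^{-1}Y(u_l)\in\Delta_{u_l/n}\ZZ^D$, there is a positive integer $q_1\le L^{O(1)}$ with $q_1\Omega$ integral. The top component shows that $q_1\lambda\in\ZZ$. Also, $B^{(n)}\Omega$ is the exterior product of the vectors $\Delta_{u_l/n}X(u_l)$, which have norm at most $L^{O(1)}$. Its top component is $\lambda\omega_w$. Hence
\begin{equation}\label{eq:wedge}
L^{-O(1)}\le|\lambda|\le|B^{(n)}\Omega|\le L^{O(1)},\qquad|B^{(n)}\omega(n)|\le L^{O(1)}.
\end{equation}
In particular, $q_1\lambda$ is a common denominator of $\omega(n)$ of size at most $L^{O(1)}$. The same argument applies to $n^*$, so $q\omega(n)$ and $q\omega(n^*)$ are both integral for some positive integer $q\le L^{O(1)}$. As $\gcd(n^k,(n^*)^k)=n_0^k$, it follows that $q\omega(n')$ is integral for every multiple $n'$ of $n_0$.

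\emph{Step 3: new vectors in $W$.} Take $a,n',m'$ from Lemma \ref{lem:rec}, and put $Y'=Y(n',m')$. If $\kappa$ is large, then $0\le n'/n-1=ja/T\le1/M$. Thus
\[\delta:=\Delta_n^{-1}B(Y'-Y(n))=\Delta_{n'/n}X(n',m')-X(n)=O(1/M).\]
Because $\omega\wedge Y(n)=0$, we have
\[B^{(n')}\big(\omega(n')\wedge Z(m')\big)=(n'/n)^w\Delta_{n/n'}\big(B^{(n)}\omega(n)\wedge\delta\big).\]
The right side has norm at most $L^{O(1)}/M$. If $Y'\notin W$, then $\omega(n')\wedge Z(m')$ is a non-zero vector with coordinates in $q^{-1}\ZZ$. Its top component is preserved by $B^{(n')}$, so the left side has norm at least $1/q$. For large $\kappa$ this is impossible. Hence $Y'\in W$.

\emph{Step 4: signs.} Given $\ell\in\cL$, use the goodness of $n$ to choose the basis in Step 2 with $|\ell(Y(u_l))|\le|\ell(Y(n))|$. Write $Y'-Y(n)=\sum c_lY(u_l)$. Then $\delta=\sum c_l\Delta_{u_l/n}X(u_l)$. Cramer's rule and \eqref{eq:wedge} give $|c_l|\le L^{O(1)}/M$. For large $\kappa$ we obtain
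\[|\ell(Y')-\ell(Y(n))|\le\tfrac12|\ell(Y(n))|,\]
so the signs agree.
\end{proof}

\section{Sets of $S$-units}\label{sec:units}

Fix $S$ as in Theorem \ref{thm:C}. In this section, places range over $S\cup\{\infty\}$ and $s=\#S+1$. Let $\cO=\ZZ[1/p:p\in S]$, let $\cO_+$ be its set of positive elements, and let $\cU\cong\ZZ^S$ be its group of positive units. On $\cU$ we have $h(x)=\frac12\sum_v\big|\log_2|x|_v\big|$, so the height metric is induced by a norm.

Embed $\QQ$ diagonally in $\Ad=\RR\times\prod_{p\in S}\QQ_p$, and put $\|\xi\|=\max_v|\xi_v|_v$. For non-zero $x\in\cO$,
\[H(x)^{-1}\le|x|_v\le H(x)\le\|x\|^s.\]
For $x\in\cU$, the product formula gives a place with $|x|_v\le H(x)^{-1/s}$ and a place with $|x|_v\ge H(x)^{1/s}$. For each $v$, let $\mathbf 1_v\in\Ad$ be $1$ at $v$ and $0$ elsewhere. Fix also $\lambda_v\in\cU$ with $|\lambda_v|_{v'}\le1/2$ for all $v'\ne v$. Then $\Lambda_v=|\lambda_v|_v\ge2$, and we put $\Lambda=\max_v\Lambda_v$.

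For $\xi\in\Ad$, let $[\xi]$ be the unique element of $\cO$ with $\xi-[\xi]\in[-\frac12,\frac12)\times\prod_{p\in S}\ZZ_p$. Then $\|\xi-[\xi]\|\le1$, we have $[\xi+y]=[\xi]+y$ for $y\in\cO$, and $[\xi]=0$ if $\|\xi\|<1/2$. For $n\in\NN$,
\begin{equation}\label{eq:round}
[\xi n]=[\xi]n+\big\lfloor(\xi_\infty-[\xi])n+\tfrac12\big\rfloor,
\end{equation}
which is a generalised polynomial.

A \emph{pattern} $\Phi$ is a Boolean combination of polynomial equations over $\QQ$. For a pattern in $d$ variables and $\xi\in\Ad^d$, put
\[E(\Phi,\xi)=\{x\in\cO_+:\Phi([\xi_1x],\dots,[\xi_dx])\text{ holds}\}.\]
A pattern can refer to $x$ itself, since $x=[1\cdot x]$. A family of sets is \emph{uniformly definable} if its members have this form, with $\Phi$ from a finite list and $\xi$ bounded. Taking unions of boundedly many members preserves this property.

\begin{proposition}\label{prop:def}
Let $r\ge1$. In each non-empty $E\subset\cU$ of rank at most $r$ one can choose a point $c$ so that the sets $E/c$ are uniformly definable.
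\end{proposition}

We will split $E$ into clusters of lower rank. The main task is to recover from $x$ the exact parameters of its cluster, in a way that no other $x$ can falsify. Put $Q=\lceil20s\log_2\Lambda\rceil$. For a place $v$ and $a\in\{0,\dots,4\}$, define
\[\Sigma_j=\Sigma_j(v,a)=\{x\in\cU:Q^{5j+a+3}\le h(x)\le Q^{5j+a+4},\ |x|_v\le H(x)^{-1/s}\}.\]
As $v$, $a$ and $j\ge0$ vary, these sets cover all but finitely many points of $\cU$. In the next two lemmas, $v$ and $a$ are fixed.

\begin{lemma}\label{lem:table}
Let $k,m\in\NN$. There are $j_0$, a pattern $\Phi$ and a rational map $\Psi$ over $\QQ$, defined wherever $\Phi$ holds, with the following property. Let $\theta_j\in\cO^m$, $j\ge0$, have coordinates with $h\le kQ^{5j}$. Then there is $\xi$, bounded in terms of $S,k,m$, such that the map $\Theta(x)=\Psi(([\xi_ix])_i)$ on $E(\Phi,\xi)$ satisfies:
\begin{enumerate}
\item every value of $\Theta$ is one of the $\theta_j$;
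\item if $j\ge j_0$ and $x\in\Sigma_j$, then $x\in E(\Phi,\xi)$ and $\Theta(x)=\theta_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Constants depend only on $S,k,m$. Write $\lambda=\lambda_v$. We build two tests, one with $e_j=Q^{5j+a}$ and one with $e_j=Q^{5j+a+2}$.

Call a sequence $\sigma_j\in\cO$, with $\sigma_{-1}=0$, \emph{regular of degree $l$} if
\[|\sigma_j|_v\ll\Lambda_v^{le_j},\qquad|\sigma_j-\sigma_{j-1}|_{v'}\ll2^{-e_j}\quad(v'\ne v).\]
Sums and products of regular sequences are regular, and degrees add under multiplication. Let $\hat\sigma\in\Ad$ be $0$ at $v$ and $\lim\sigma_j$ at the other places. Then $\|\hat\sigma\|\ll1$.

\emph{Encoding.} The sequence $b_j=\sum_{i\le j}\lambda^{e_i}$ is regular of degree $1$, and $|b_j|_v\ge\Lambda_v^{e_j}$. Given $U$ regular of degree $l>2$, define $U'_{-1}=0$ and
\[U'_j=U'_{j-1}+\lambda^{e_j}\big[\mathbf 1_v\lambda^{-e_j}(U_j/b_j-U'_{j-1})\big].\]
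Then $|U'_j-U'_{j-1}|_{v'}\le2^{-e_j}$ for $v'\ne v$, and $|U'_j-U_j/b_j|_v\le\Lambda_v^{e_j}$. So $U'$ is regular of degree $l-1$, and $U-bU'$ is regular of degree $2$. By iteration, $U$ is a polynomial, depending only on $l$, in regular sequences of degree $2$.

Let $V_j=\lambda^{(k+Q^5)e_j}$. Away from $v$, both $V_j$ and the coordinates of $\theta_jV_j$ have absolute value at most $2^{-e_{j+1}}$. They are therefore regular of degree $2k+Q^5$. Taking quotients, we obtain
\[\theta_j=\Psi_0(\sigma^1_j,\dots,\sigma^t_j),\]
where $\Psi_0$ is a fixed rational map and the $\sigma^i$ are regular of degree $2$.

\emph{Decoding.} Let $\sigma$ be one of the $\sigma^i$, and consider the conditions
\begin{equation}\label{eq:test}
[\mathbf 1_vx]=0,\qquad x\,[\hat\sigma^2x]=[\hat\sigma x]^2 .
\end{equation}
Suppose that $x\in\cO_+$ and $h(x)\in I_j:=[Qe_j,e_{j+1}/Q]$, with $j$ large. Put
\[w=[(\hat\sigma-\sigma_j)x]=[\hat\sigma x]-\sigma_jx,\qquad w'=[(\hat\sigma^2-\sigma_j^2)x]=[\hat\sigma^2x]-\sigma_j^2x.\]
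The elements $(\hat\sigma-\sigma_j)x$ and $(\hat\sigma^2-\sigma_j^2)x$ are $O(2^{-e_{j+1}/2})$ away from $v$, and $O(\Lambda^{4e_j}|x|_v)$ at $v$.

If $x\in\Sigma_j$, then $|x|_v\le\Lambda^{-20e_j}$. So $w=w'=0$ and \eqref{eq:test} holds.

Conversely, assume \eqref{eq:test}. Then $|x|_v\le1$, so $w$, $w'$ and $\sigma_j$ have norm $O(\Lambda^{4e_j})$. The second equation becomes
\[x(w'-2\sigma_jw)=w^2.\]
If $w\ne0$, this gives $H(x)\ll\Lambda^{16se_j}$, contrary to $h(x)\ge Qe_j$. Thus \eqref{eq:test} implies $[\hat\sigma x]/x=\sigma_j$.

Say that $x$ \emph{passes the test} if \eqref{eq:test} holds for every $\sigma^i$ and the denominator of $\Psi_0$ is non-zero at $([\hat\sigma^ix]/x)_i$. The value of $\Psi_0$ there is the \emph{output}. We have shown that if $x$ passes and $h(x)\in I_j$ with $j$ large, then the output is $\theta_j$.

For the two choices of $e_j$, the intervals $I_j$ are $[Q^{5j+a+1},Q^{5j+a+4}]$ and $[Q^{5j+a+3},Q^{5j+a+6}]$. Together they cover all large reals, and both contain $h(\Sigma_j)$. Let $\Phi$ say that $x$ passes both tests, that the outputs agree, and that $h(x)$ exceeds a large constant. The last condition excludes finitely many $x$, so $\Phi$ is a pattern. Let $\Theta$ be the common output.
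\end{proof}

\begin{lemma}\label{lem:interp}
Let $\eta=1/(3s\log_2\Lambda)$, and let $J$ be a set of integers that are large in terms of $S$. For $j\in J$ let $c_j\in\Sigma_j$ and $\beta_j\in\Ad$. Then there are $\zeta\in\Ad$ with $\|\zeta\|\le1$ and $M_j\in\cO$ such that
\[\|\zeta c_j-M_j-\beta_j\|\le H(c_j)^{-\eta}\qquad(j\in J).\]
\end{lemma}
\begin{proof}
Write $H_j=H(c_j)$. We construct $\zeta=\sum_{j\in J}\zeta_j$ term by term. Put $\delta=c_j\sum_{i<j}\zeta_i-\beta_j$, and choose $v'$ with $|c_j|_{v'}\ge H_j^{1/s}$. Define
\[e=\Big\lfloor\frac{h(c_j)}{2s\log_2\Lambda}\Big\rfloor,\qquad M_j=\lambda_{v'}^e[\lambda_{v'}^{-e}\delta],\qquad\zeta_j=\mathbf 1_{v'}(M_j-\delta)/c_j.\]
Then $\|\zeta_j\|\le\Lambda^eH_j^{-1/s}\le H_j^{-1/(2s)}$ and $\|\delta+\zeta_jc_j-M_j\|\le2^{-e}\le2H_j^{-3\eta/2}$. Since $H_i\ge H_j^{Q^4}$ for $i>j$, the later terms contribute $O(1/H_j)$ to $\zeta c_j$.
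\end{proof}

\begin{lemma}\label{lem:stable}
There is $\kappa\ge1$, depending only on $S$, with the following property. If $T\ge2$ and $\|\beta\|\le T$, then there is $\tilde\beta$ with $\|\tilde\beta-\beta\|\le1$ such that $[\beta'\tau]=[\beta\tau]$ whenever $\|\beta'-\tilde\beta\|\le T^{-\kappa}$, $\tau\in\cO_+$ and $\|\tau\|\le T$.
\end{lemma}
\begin{proof}
Changing the $p$-adic components by at most $1/T$ has no effect. Let the real component vary in $[\beta_\infty-1,\beta_\infty+1]$. Then each $[\beta\tau]$ is a right-continuous step function. Its jumps lie at points $(y-\frac12)/\tau$ with $y\in\cO$ and $\|y\|\le T^{O(1)}$. These are rationals of height at most $T^{O(1)}$, so distinct ones are at least $T^{-O(1)}$ apart. Hence $\beta_\infty$ lies in an interval of length at least $T^{-O(1)}$ on which all the step functions are constant. Replace $\beta_\infty$ by its midpoint.
\end{proof}

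\begin{proof}[Proof of Proposition \ref{prop:def}]
For $r=1$ we have $E/c=\{1\}$. Assume the result for $r$, and let $\rk E=r+1$. Dividing by the point from Lemma \ref{lem:rank}(iv), we may assume that this point is $1$. All bounds below depend only on $S$ and $r$.

Put $\e=\eta/(5\kappa)$, with $\eta,\kappa$ from the last two lemmas. Each $E\cap\Sigma_j$ splits into $O(1)$ pieces of diameter at most $\e Q^{5j+a+3}$, and these have rank at most $r$. Sets of bounded height are uniformly definable, as there are only finitely many. By induction, it therefore suffices to define a union $\bigcup_{j\in J}E_j$ of such pieces, where $v$ and $a$ are fixed, all $j\in J$ are large, and
\[c_j\in E_j\subset\Sigma_j,\qquad E_j/c_j=E\big(\Phi',(\beta_{j,1},\dots,\beta_{j,d})\big).\]
Here $\Phi'$ is a single pattern and the $\beta_{j,i}$ are bounded. With $H_j=H(c_j)$, every $\tau\in E_j/c_j$ has $\|\tau\|\le H_j^\e$.

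For $1\le i\le d$, take $\tilde\beta_{j,i}$ from Lemma \ref{lem:stable} with $T=H_j^{4\e}$. Choose also $\tilde\beta_{j,0}$ with absolute value in $[H_j^{-3\e},H_j^{-2\e}]$ at every place. For $0\le i\le d$, Lemma \ref{lem:interp} gives $\zeta_i$ and $M_{j,i}$ such that
\[\beta'_{j,i}=\zeta_ic_j-M_{j,i}\]
is within $H_j^{-\eta}$ of $\tilde\beta_{j,i}$. The equation $[\beta'_{j,0}\tau]=0$ holds if $\|\tau\|\le H_j^\e$, and it implies $\|\tau\|\le H_j^{4\e}$. Consequently, for $\tau\in\cO_+$,
\begin{equation}\label{eq:sim}
\tau\in E_j/c_j\iff[\beta'_{j,0}\tau]=0\ \text{ and }\ \Phi'([\beta'_{j,1}\tau],\dots,[\beta'_{j,d}\tau]).
\end{equation}

Since $\|M_{j,i}\|\ll H_j$, Lemma \ref{lem:table} applies to $\theta_j=(c_j,M_{j,0},\dots,M_{j,d})$ for $j\in J$ and $\theta_j=0$ otherwise. Accept $x\in\cO_+$ if $\Theta(x)=(c,M_0,\dots,M_d)$ is defined, $c\ne0$, and the numbers
\[y_i=[\zeta_ix]-M_ix/c\]
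satisfy $y_0=0$ and $\Phi'(y_1,\dots,y_d)$. After clearing denominators this is a fixed pattern with bounded parameters.

If $\Theta(x)$ is defined and $c\ne0$, then $\Theta(x)=\theta_j$ for some $j\in J$. In that case $\tau=x/c_j\in\cO_+$ and $y_i=[\beta'_{j,i}\tau]$. By \eqref{eq:sim} and Lemma \ref{lem:table}(ii), the accepted set is exactly $\bigcup_{j\in J}E_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $E\subset\NN$ be the set in question, which we may assume non-empty. By Lemma \ref{lem:rank}(i), $A$ has finite rank if and only if $E$ has finite rank in the height metric. In that case Proposition \ref{prop:def} gives $E=E(\Phi,\xi/c)$, which is a generalised polynomial set by \eqref{eq:round}.

Suppose instead that $E$ is a generalised polynomial set of infinite rank. Apply Proposition \ref{prop:AP} to $1_E$, with $K$ large and $M=L^{\lfloor K/\kappa\rfloor}$ in the notation used there. Then $M$ is large and $a$ has $O(\log M)$ prime factors. So some prime $p\le M$ outside $S$ does not divide $an_0$. It divides one of the numbers $n+jan_0\in E$, a contradiction.
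\end{proof}

\section{Proof of the Main Theorem}\label{sec:main}

\begin{proposition}\label{prop:thin}
A multiplicative generalised polynomial $f$ that vanishes almost everywhere is thin.
\end{proposition}
\begin{proof}
Each $\{p^a:a\in A_p\}$ lies in the support of $f$. By Theorem \ref{thm:C}, it suffices to show that only finitely many primes divide elements of the support. Suppose otherwise.

Let $\mathcal P$ be the set of primes with $f(p)=0$. Then $\sum_{p\in\mathcal P}1/p=\infty$, since otherwise the squarefree numbers with no prime factor in $\mathcal P$ would have positive density. Hence there are arbitrarily large integers $M$ with
\begin{equation}\label{eq:many}
\#\big(\mathcal P\cap[1,\sqrt M]\big)>r+\kappa\log_2M,
\end{equation}
where $r,\kappa$ are given by Proposition \ref{prop:AP} for $f$.

Choose successively $q_1,M_2,q_2,\dots,M_r,q_r$ as follows. The $q_i>1$ are powers of distinct primes with $f(q_i)\ne0$, each $M_i$ satisfies \eqref{eq:many}, and $q_{i-1}^{2\kappa}\le M_i\le q_i^{1/\kappa}$. Let $C$ be the set of all subproducts of $q_1\cdots q_r$. If $i$ is the last index at which two subproducts differ, their ratio has height in $[q_i,q_i^2]$. So $C$ is a $2$-Cantor set of depth $r$ in the support of $f$.

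In Proposition \ref{prop:AP} we have $T\in[q_i,q_i^2]$ for some $i$. Since $L^2<T$, we get $i\ge2$ and $L\le q_{i-1}^2$. We may therefore take $M=M_i$. The number $an_0$ has at most $r+\kappa\log_2M$ distinct prime factors, so some $p\in\mathcal P$ with $p^2\le M$ does not divide it. Some term $n+jan_0$, $0\le j\le M$, is then congruent to $p$ modulo $p^2$. But $f$ vanishes at such a term, a contradiction.
\end{proof}

\begin{proposition}\label{prop:rigid}
Let $f$ be a multiplicative generalised polynomial with $A_p$ infinite for at least two primes. Then $f(n)/n^d$ takes finitely many values for some $d\in\NN_0$.
\end{proposition}
\begin{proof}
Let $p$ be one of these primes. Within the support of $f$, let $\cN_1$ consist of the powers of $p$ and $\cN_2$ of the integers coprime to $p$. Both sets are infinite.

Write $f(n)=\ell(Y(n))$, and let $V=\ell(\QQ^D)\subset\CC$. Fix a $\QQ$-basis of $V$, and let $\|\cdot\|$ be the maximum norm of the coordinates. Then $\|f(n)\|\ll n^{O(1)}$. For $i=1,2$, let $d_i$ be the largest $k\in\NN_0$ such that the coordinates of $f(n)/n^k$, $n\in\cN_i$, have a common denominator. It exists, because $k=0$ qualifies and every qualifying $k$ gives $\|f(n)\|\gg n^k$ on $\cN_i$. We claim that
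\begin{equation}\label{eq:claim}
\|f(n)\|\ll n^{d_2}\qquad(n\in\cN_1).
\end{equation}

Suppose that $\|f(n)\|/n^{d_2}\to\infty$ along a sequence in $\cN_1$. By \eqref{eq:v} and a diagonal argument, we may assume that for each $t\in\cN_2$ the vector $b_n^{-1}Y(nt)$ is eventually equal to some $v(t)\in\Delta_t\ZZ^D$. Let $W$ be the $\QQ$-span of these vectors. For each $t$ we eventually have
\[\ell(b_nv(t))=f(nt)=f(n)f(t).\]
Apply this to a basis of $W$. It follows that the $\QQ$-linear maps $f(n)^{-1}\ell\circ b_n$ eventually coincide on $W$ with a single map $\psi\colon W\to V$. Moreover, $\psi(v(t))=f(t)$ for all $t\in\cN_2$.

Since $f(1)=1$, we have $\psi\ne0$. Let $k$ be least such that $\psi(w)\ne0$ for some $w\in W$ involving only weights at most $k$. By \eqref{eq:b}, $b_nw=O(n^k)$. Hence $\|f(n)\psi(w)\|\ll n^k$ along our sequence. Division by $\psi(w)$ is a fixed $\QQ$-linear map $V\cap\psi(w)V\to V$, so also $\|f(n)\|\ll n^k$. Therefore $k>d_2$.

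On the other hand, let $\pi$ be the projection onto the coordinates of weight at least $k$. By the minimality of $k$, we can write $\psi=\psi'\circ\pi$ with $\psi'\colon\pi W\to V$ linear. Since $\pi v(t)\in t^k\ZZ^D$, we obtain
\[f(t)/t^k\in\psi'(\pi W\cap\ZZ^D)\qquad(t\in\cN_2).\]
This group is finitely generated, so $k\le d_2$. The contradiction proves \eqref{eq:claim}.

It follows that $d_1\le d_2$. The argument is symmetric in $\cN_1$ and $\cN_2$, so $d_1=d_2=:d$. On each $\cN_i$, the coordinates of $f(n)/n^d$ are bounded and have a common denominator, so they take finitely many values. Multiplicativity completes the proof.
\end{proof}

\begin{proposition}\label{prop:tri}
If $g$ is a generalised polynomial, then $(g(p^a))_{a\ge0}$ is $p$-triangular. Conversely, let $(c_a)$ be $p$-triangular, and suppose that $A=\{a:c_a\ne0\}$ has finite rank. Then the sequence equal to $c_a$ at $p^a$ and to $0$ elsewhere is a generalised polynomial.
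\end{proposition}
\begin{proof}
For the first part, put
\[U_a=\Delta_p^{-1}b_{p^{a-1}}^{-1}b_{p^a}=(\gamma_{p^{a-1}}^{-1})^{(p)}\gamma_{p^a}=(R_{p^{a-1}}^{-1})^{(p)}R_{p^a},\qquad v_a=b_{p^a}^{-1}Y(p^a).\]
These are bounded sequences in $\Gamma$ and, by \eqref{eq:v}, in $\ZZ^D$. Since $b_1=I$, we have $Y(p^a)=(\Delta_pU_1)\cdots(\Delta_pU_a)v_a$.

For the converse, take the data of Definition \ref{def:tri}. Then $c_a=\ell(\Delta_{p^a}Z_a)$, where
\[Z_a=U_1^{(p^{a-1})}U_2^{(p^{a-2})}\cdots U_a^{(1)}v_a\in\ZZ^D.\]
As $U_i^{(t)}=I+O(t)$ for $t\le1$, the product $U_1^{(1/p)}U_2^{(1/p^2)}\cdots$ converges in $G$. Let $B$ be its inverse. Then
\[B^{(p^a)}Z_a=\big(U_{a+1}^{(1/p)}U_{a+2}^{(1/p^2)}\cdots\big)^{-1}v_a\]
is bounded. With $n=p^a$, the $i$-th coordinate $Z_{a,i}$ therefore differs by a bounded integer from
\[-\Big\lfloor\sum_{j:\,k_j>k_i}B_{ij}n^{k_j-k_i}Z_{a,j}\Big\rfloor.\]
By Theorem \ref{thm:C}, every finitely-valued sequence supported on $E=\{p^a:a\in A\}$ is a generalised polynomial. Descending induction on $k_i$ now shows that each $Z_{a,i}$, viewed as a function of $n\in E$ and extended by zero, is a generalised polynomial. So is $\ell(\Delta_nZ_a)$.
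\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $f$ be a multiplicative generalised polynomial not of type (i). By Theorem \ref{thm:B} and Proposition \ref{prop:thin}, it is thin. If no $A_p$ is infinite, then $f$ has finite support and (ii) holds. If exactly one is infinite, then (iii) holds by Proposition \ref{prop:tri}. If at least two are infinite, then (ii) holds by Proposition \ref{prop:rigid}.

Conversely, periodic sequences are generalised polynomials, which settles (i). In case (ii), choose a finite non-empty $S$ containing all $p$ with $A_p\ne\{0\}$. By Lemma \ref{lem:rank}(iii), $\prod_{p\in S}A_p$ has finite rank. By Theorem \ref{thm:C}, each non-zero level set of $\chi$ is a generalised polynomial set, so $f$ is a generalised polynomial.

In case (iii), let $f_p$ agree with $f$ on the powers of $p$ and vanish elsewhere. It is a generalised polynomial by Proposition \ref{prop:tri}. Only finitely many $m$ coprime to $p$ have $f(m)\ne0$. Summing over these and using a formula for $f_p$, we obtain
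\[f(n)=\sum_mf(m)\,1_{m\mid n}\,f_p(\lfloor n/m\rfloor),\]
which is a generalised polynomial.
\end{proof}

\end{document}
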